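\documentclass[leqno,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\renewcommand{\div}{{\rm div}\,}
\newcommand{\rot}{{\rm rot}\,}

\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large A Short Proof of Stabilization by Fast Oscillating Forces

\smallskip

for the Navier-Stokes and Damped Euler Systems}

\bigskip

Claude. Autonomous unpublished manuscript
\end{center}

\vskip0.8cm

{\bf Abstract.}
Cyranka, Mucha, Titi and Zgliczy\'nski proved that a force of any size, if it oscillates fast enough, makes the solutions of the Navier-Stokes equations on $\T^2$ and $\T^3$, and of the damped Euler system on $\T^2$, converge to one time periodic flow. We give a short, self-contained proof of their results, under the same hypotheses and with at least the same bounds and rates. The periodic flow comes from a ball which is invariant for the Galerkin approximations. This argument does not distinguish viscosity from damping, and it also covers the damped Euler system on $\T^3$. A contraction in the maximum norm gives the precise dependence on the force in the viscous three-dimensional case. No maximal regularity theory is used.

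\vskip0.5cm

\section{Introduction}

A force which reverses its direction very quickly has little time to move a fluid, however strong it is. A stationary force acts in the same way on a fluid that crosses a periodic box at high mean speed. Cyranka, Mucha, Titi and Zgliczy\'nski \cite{CMTZ} showed that in both situations there is a small time periodic flow which attracts all other solutions at an exponential rate. Their result covers the Navier-Stokes and damped Euler systems in two dimensions, and Leray-Hopf solutions in three. It belongs to the theory of averaging, which was applied to the attractors of the two-dimensional Navier-Stokes equations in \cite{I,CV}. The closest predecessor is \cite{CZ}, where trapping regions for Galerkin projections yield, for viscous flows with large mean, global attraction in two dimensions and local attraction in three.

Most of the work in \cite{CMTZ} goes into constructing the periodic flow. It is obtained from Schauder's theorem, applied to a linearized periodic problem with variable coefficients. In two dimensions this requires $L_p$ estimates for the vorticity and its gradient, maximal regularity for the heat equation, and separate arguments for dominant damping and dominant viscosity. In three dimensions it requires maximal regularity for the Stokes system in Slobodeckii spaces. Pointwise bounds are then recovered from space-time imbeddings, whose constants must be controlled as the period shrinks.

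Here we show that all these steps can be avoided. We keep from \cite{CMTZ} the subtraction of the time primitive of the force, but we then use norms which are suprema in time, so the length of the period never enters. One energy inequality for the velocity gives an invariant ball, for every ratio of viscosity to damping and in both dimensions. One stability inequality then gives attraction and uniqueness. For a given smooth force this proves all the qualitative statements of \cite{CMTZ}. The three-dimensional theorem of \cite{CMTZ} says in addition that the constants depend only on the $C^1$ norm of the primitive. We get this from the contraction principle and the heat kernel.

The ingredients are classical, and our contribution is the observation that they suffice. Periodic solutions were constructed from Galerkin approximations in \cite{Y,P}; see \cite{JL} for the use of Brouwer's theorem. The cancellation in the $H^m$ energy estimate is the one used by Kato \cite{K}, and the idea that large damping can replace viscosity in producing regular solutions appears, for stationary flows, in \cite{Sa}. The integral equation of Section 4 is of the type used in \cite{KN}; see \cite{M} for a contraction argument on the torus with a small force. Lemma \ref{L} is a periodic form of the standard bound for the Oseen kernel \cite{LR}. The stability inequality is the usual weak-strong comparison \cite{Se,PL}, which is also the argument of \cite{CMTZ}. We only arrange it so that it is needed once. None of these works is relied on in the proofs.

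Section 2 fixes the equations and the notions of solution. Section 3 proves the two-dimensional results, by arguments valid in three dimensions too. Section 4 proves the three-dimensional ones, and the Appendix contains the heat kernel bound. Theorems 1--4 are numbered as their counterparts in \cite{CMTZ}.

\section{Settings and motivation}

On $\T^n=(\R/2\pi\Z)^n$, $n=2,3$, we study the system
\begin{equation}\label{sys}
 v_t+v\cdot\nabla v-\epsilon\Delta v+\alpha[v]+\nabla p=F,\qquad \div v=0,
\end{equation}
where $[v]$ is $v$ minus its spatial average, and
$$
 \alpha\ge0,\qquad \epsilon\ge0,\qquad \gamma:=\alpha+\epsilon>0 .
$$
The force has zero spatial average, so the average of $v$ is conserved. The gradient part of $F$ can be put into the pressure, so we take $\div F=0$. There are two cases, each with a large parameter $\Omega$.

\smallskip

\noindent{\bf Case (A):} The average of $v$ is $\Omega\hat e_1$, and $F=F(x)$ has Fourier coefficients $\hat F_k=0$ whenever $k_1=0$. The field $v(x+\Omega t\hat e_1,t)-\Omega\hat e_1$ has zero average and solves \eqref{sys} with the force $F(x+\Omega t\hat e_1)$. From now on $v$ denotes this field. We put
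$$
 \Phi(x,\theta)=\sum_{k_1\ne0}\frac{\hat F_k}{ik_1}\,e^{ik\cdot x+ik_1\theta}.
$$

\noindent{\bf Case (B):} The average of $v$ is zero, and $F=f(x)\sin\Omega t$. We put $\Phi(x,\theta)=-f(x)\cos\theta$.

\smallskip

In either case the force equals $h_t$, where
$$
 h(x,t)=\frac1\Omega\,\Phi(x,\Omega t)
$$
has period $T=2\pi/\Omega$. Let $X$ be the space of divergence-free fields in $L_2(\T^n)$ with zero average, let $P$ be the orthogonal projection onto $X$, and let $A=\alpha-\epsilon\Delta$. Then $h(t)\in X$, and the problem reads
\begin{equation}\label{eq}
 v_t+Av+P(v\cdot\nabla v)=h_t,\qquad v(t)\in X .
\end{equation}
The difference $w=v-h$ satisfies
\begin{equation}\label{eqw}
 w_t+A(w+h)+P\big((w+h)\cdot\nabla(w+h)\big)=0 .
\end{equation}
The force has disappeared, and only $h$, which is of size $1/\Omega$, remains. So \eqref{eqw} is a small data problem, and we shall treat it as one.

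\smallskip

\noindent{\bf Notation.} We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the product and norm of $L_2(\T^n)$. Vectors and matrices carry the Euclidean norm. For functions with zero average we set
$$
 (u,w)_m=(\nabla^mu,\nabla^mw),\qquad \|u\|_m=\|\nabla^mu\|,\qquad
 a_m(u,w)=\alpha(u,w)_m+\epsilon(u,w)_{m+1},
$$
and $a=a_0$. The last term is absent when $\epsilon=0$. By Parseval's identity $\|u\|_m\le\|u\|_{m+1}$. Hence $\|\cdot\|_m$ is equivalent to the $H^m$ norm, and
\begin{equation}\label{coer}
 \gamma\|u\|_m^2\le a_m(u,u)\le\gamma\|u\|_{m+1}^2 .
\end{equation}

\smallskip

\noindent{\bf Solutions.} Let $Q=\T^n\times(\R/T\Z)$. A {\it regular periodic solution} is a field $u\in L_\infty(Q)$, with $u_t,\nabla^2u\in L_2(Q)$, which satisfies \eqref{eq} almost everywhere. Such a field belongs to $C(\R;H^1)$.

A {\it weak solution} is a weakly continuous map $v:[0,\infty)\to X$, lying in $L_{2,loc}([0,\infty);H^1)$ if $\epsilon>0$, with the following two properties. First,
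\begin{equation}\label{weak}
 (v,\varphi)\Big|_s^t=\int_s^t\big[(v,\varphi_t)+(v\cdot\nabla\varphi,v)-a(v,\varphi)+(h_t,\varphi)\big]d\tau
\end{equation}
for all $0\le s\le t$ and all smooth $\varphi$ with values in $X$. Second,
\begin{equation}\label{energy}
 \tfrac12\|v\|^2\Big|_s^t\le\int_s^t\big[(h_t,v)-a(v,v)\big]d\tau
\end{equation}
for all $s$ in a set $S\subset[0,\infty)$ whose complement has measure zero, and all $t\ge s$.

For $\epsilon>0$ these are the Leray-Hopf solutions considered in \cite{CMTZ}. The two-dimensional strong solutions with data in $W^2_p$ considered there, for any $\epsilon\geq 0$, satisfy the energy equality. They are therefore weak solutions with $S=[0,\infty)$, and so are regular periodic solutions.

\smallskip

\noindent{\bf Results for the two-dimensional case.} Theorem \ref{T1} gives a periodic solution of size $O(1/\Omega)$ in $H^3\subset W^1_\infty$, with constants depending on the force through $\sup_\theta\|\Phi\|_4$. By Theorem \ref{T2} it attracts every weak solution at the rate $e^{-\gamma t/2}$.

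\smallskip

\noindent{\bf Results for the three-dimensional case.} For $\alpha=0$ and $\epsilon=\nu$, Theorem \ref{T3} gives a periodic solution of size $O(1/\Omega)$ in $L_\infty$, with constants depending on the force through $\sup_\theta\|\Phi\|_{C^1}$. By Theorem \ref{T4} it attracts every Leray-Hopf solution at the rate $e^{-\nu t/2}$.

\smallskip

These two norms of $\Phi$ are controlled by the hypotheses of \cite{CMTZ}. There one assumes a bound on some $\theta$-primitive of the curl of the force in $C^3(\T^2)$, or of the force itself in $C^1(\T^3)$. Subtracting the $\theta$-average from that primitive at most doubles the bound, and produces $\rot\Phi$ or $\Phi$, respectively. Finally, $\|\Phi\|_4=\|\rot\Phi\|_3\le C\|\rot\Phi\|_{C^3}$.

\section{The two-dimensional case}

We do not use the vorticity, so everything in this section holds for both $n=2$ and $n=3$. Theorem 1 of \cite{CMTZ} is contained in the case $n=2$, $m=3$ of the following statement.

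\begin{theorem}\label{T1}
Let $m\ge3$ be an integer, let $G>0$, and suppose that $\sup_\theta\|\Phi(\cdot,\theta)\|_{m+1}\le G$. There is a constant $C_m$, depending only on $m$, such that for $\Omega>C_mG/\gamma$ problem \eqref{eq} has a regular periodic solution with
\begin{equation}\label{bd1}
 \sup_t\|v_{per}(t)\|_m\le\frac{3G}{\Omega}.
\end{equation}
In particular, for any $\delta>0$ we have $\sup_t\|v_{per}(t)\|_{W^1_\infty}\le\delta$ if also $\Omega\ge CG/\delta$, where $C$ is an absolute constant.
\end{theorem}

\begin{proof}
{\it The nonlinear term.} Let $w\in X$ be smooth, let $u=w+h$, and let $D$ be a spatial derivative of order $m$. By the Leibniz rule,
$$
 D(u\cdot\nabla u)=u\cdot\nabla Dw+u\cdot\nabla Dh+R,\qquad
 |R|\le C\sum_{j=1}^m|\nabla^ju|\,|\nabla^{m+1-j}u| .
$$
In each product one factor has order at most $m-2$, and we apply $H^2\subset L_\infty$ to it. The only exception is $m=3$, $j=2$, where we apply $H^1\subset L_4$ to both factors. Thus $\|R\|\le C\|u\|_m^2$. Since $\div u=0$, we have $(u\cdot\nabla Dw,Dw)=0$. Therefore, with $c=c(m)$,
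\begin{equation}\label{nonlin}
 |(u\cdot\nabla u,w)_m|\le c\,\|u\|_m\big(\|u\|_m+\|h\|_{m+1}\big)\|w\|_m .
\end{equation}

{\it An invariant ball.} Let $X_N\subset X$ consist of the trigonometric polynomials with frequencies $|k|\le N$, and let $P_N$ be the orthogonal projection onto $X_N$. It commutes with derivatives. The Galerkin approximation of \eqref{eqw} is
\begin{equation}\label{gal}
 w_t=-P_N(Au+u\cdot\nabla u),\qquad u=w+h,\qquad w(t)\in X_N .
\end{equation}
This is an ordinary differential equation whose right-hand side is polynomial in $w$, and continuous and $T$-periodic in $t$.

Put $r=G/\Omega$, so that $\|h\|_m\le\|h\|_{m+1}\le r$. On the sphere $\|w\|_m=2r$ we have $\|u\|_m\le3r$, and \eqref{coer} gives
$$
 2a_m(u,w)=a_m(u,u)+a_m(w,w)-a_m(h,h)\ge4\gamma r^2-\gamma r^2 .
$$
Together with \eqref{nonlin}, this shows that on the sphere
\begin{equation}\label{inward}
 \frac12\frac{d}{dt}\|w\|_m^2=-a_m(u,w)-(u\cdot\nabla u,w)_m\le-\frac32\gamma r^2+24c\,r^3<0,
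\end{equation}
provided $\Omega>16cG/\gamma$. So solutions starting in the ball $\{w\in X_N:\|w\|_m\le2r\}$ never leave it. By Brouwer's theorem the continuous map $w(0)\mapsto w(T)$ has a fixed point in this ball. This gives a $T$-periodic solution $w_N$ of \eqref{gal} with $\|w_N(t)\|_m\le2r$ for all $t$.

{\it The limit.} By \eqref{gal}, $\|\partial_tw_N\|$ is bounded independently of $N$ and $t$. Closed balls of $H^m$ are compact in $L_2$, so by the Arzel\`a-Ascoli theorem a subsequence of $w_N$ converges in $L_2$, uniformly in $t$. The limit $w$ is $T$-periodic and $\|w(t)\|_m\le2r$. Since $m>2$, interpolation gives uniform convergence in $H^2$. Hence the expression $Au+u\cdot\nabla u$ in \eqref{gal} converges in $L_2$, uniformly in $t$. As $P_N\to P$ strongly, we may pass to the limit in the time-integrated form of \eqref{gal}. We find that $w\in C^1(\R;L_2)$ solves \eqref{eqw}. Thus $v_{per}=w+h$ is a regular periodic solution satisfying \eqref{bd1}. The last assertion follows from $H^3\subset W^1_\infty$.
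\end{proof}

By Sobolev imbedding, for $n=2$ and $m=3$ the solution is bounded in $W^2_p$ for every $p<\infty$. For $m\ge4$ it is a classical solution in either dimension.

\smallskip

\noindent{\bf Global stability and uniqueness}

\smallskip

The solution of Theorem \ref{T1} satisfies condition (i) below whenever $\delta\le\gamma/2$. Condition (ii) will serve in Section 4.

\begin{theorem}\label{T2}
Let $v_{per}$ be a regular periodic solution of \eqref{eq} such that
$$
 {\rm(i)}\ \ \|\nabla v_{per}\|_{L_\infty(Q)}\le\frac\gamma2,
 \qquad\mbox{or}\qquad
 {\rm(ii)}\ \ \epsilon>0\ \mbox{ and }\ \|v_{per}\|_{L_\infty(Q)}\le\frac\epsilon2 .
$$
Then every weak solution $v$ satisfies
\begin{equation}\label{decay}
 \|v(t)-v_{per}(t)\|\le e^{-(\alpha+\epsilon)(t-s)/2}\,\|v(s)-v_{per}(s)\|
 \qquad\mbox{for } s\in S,\ t\ge s .
\end{equation}
Moreover, $v_{per}$ is the only time periodic weak solution.
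\end{theorem}

\begin{proof}
Write $u=v_{per}$ and $z=v-u$. We may take $\varphi=u$ in \eqref{weak}. To see this, mollify $u$ in space and time. The mollified fields converge to $u$ in $C(\R;H^1)$ and their time derivatives converge in $L_2(Q)$, which handles the linear terms. In case (i) the term $(v\cdot\nabla\varphi,v)$ passes to the limit by dominated convergence. In case (ii) it does so because $|v|^2\in L_{1,loc}([0,\infty);L_2)$, by $H^1\subset L_4$.

Subtract \eqref{weak} with $\varphi=u$ from \eqref{energy}, and add $\frac12\|u\|^2|_s^t=\int_s^t(u_t,u)\,d\tau$. For $s\in S$ and $t\geq s$ we get
$$
 \tfrac12\|z\|^2\Big|_s^t\le\int_s^t\big[(h_t-u_t,z)-a(v,z)-(v\cdot\nabla u,v)\big]d\tau .
$$
The equation for $u$ gives $(h_t-u_t,z)=a(u,z)+(u\cdot\nabla u,z)$. Also $(v\cdot\nabla u,v)=(v\cdot\nabla u,z)$, because $(v,\nabla|u|^2)=0$. Hence
\begin{equation}\label{rel}
 \tfrac12\|z\|^2\Big|_s^t\le-\int_s^t\big[a(z,z)+(z\cdot\nabla u,z)\big]d\tau .
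\end{equation}
In case (i) we have $|(z\cdot\nabla u,z)|\le\frac\gamma2\|z\|^2$. In case (ii) we have
$$
 |(z\cdot\nabla u,z)|=|(z\cdot\nabla z,u)|\le\frac\epsilon2\|z\|\,\|\nabla z\|\le\frac\epsilon2\|\nabla z\|^2 .
$$
Both bounds are at most $\frac12a(z,z)$. By \eqref{rel} and \eqref{coer}, the function $y=\|z\|^2$ satisfies
$$
 y(t)+\gamma\int_s^ty\,d\tau\le y(s)\qquad\mbox{for } s\in S,\ t\ge s .
$$
In particular $y(\tau)\ge y(t)$ for almost every $\tau<t$, and so $(1+\gamma(t-s))\,y(t)\le y(s)$. Apply this on each interval of a partition of $[s,t]$ whose interior nodes lie in $S$, and let the mesh tend to zero. The result is $e^{\gamma(t-s)}y(t)\le y(s)$, which is \eqref{decay}.

Finally, suppose that $v$ has a period $T'$. Choose integers $j\to\infty$ along which $jT'\to0$ modulo $T$. Then $v(t)=u(t+jT')+z(t+jT')\to u(t)$ in $L_2$, so $v=u$.
\end{proof}

In case (A), the field $v_{per}(x+\sigma\hat e_1,t-\sigma/\Omega)$ is again a periodic solution for every $\sigma$. By uniqueness, $v_{per}(x,t)=U(x+\Omega t\hat e_1)$ with $U=v_{per}(\cdot,0)$. In the original variables the attracting flow is thus the steady state $\Omega\hat e_1+U$.

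\section{The three-dimensional case}

Now let $n=3$, $\alpha=0$ and $\epsilon=\nu>0$. Section 3 already yields a globally attracting periodic solution for large $\Omega$. It remains to show that the $C^1$ norm of $\Phi$ alone controls the threshold for $\Omega$ and the size of the solution. We need one linear fact, proved in the Appendix. For a matrix field $M$ we write $(\div M)_i=\sum_j\partial_jM_{ij}$, and $(\nabla h)_{ij}=\partial_jh_i$.

\begin{lemma}\label{L}
There is a linear map $\cL$ from continuous matrix fields on $Q$ to continuous vector fields on $Q$ such that $V=\cL M$ takes values in $X$, solves $V_t-\nu\Delta V=P\,\div M$ in the sense of distributions, and satisfies
$$
 \|\cL M\|_{L_\infty(Q)}\le\frac K\nu\,\|M\|_{L_\infty(Q)} .
$$
The constant $K\ge1$ is absolute. In particular it does not depend on $T$.
\end{lemma}

\begin{theorem}\label{T3}
Suppose that $\Phi$ is of class $C^1$ and $\|\Phi\|_{L_\infty}+\|\nabla_x\Phi\|_{L_\infty}\le G$. If $\Omega>4K^2G/\nu$, then \eqref{eq} has a regular periodic solution with
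\begin{equation}\label{bd3}
 \|v_{per}\|_{L_\infty(Q)}\le\frac{2KG}{\Omega}.
\end{equation}
\end{theorem}

\begin{proof}
Put $r=KG/\Omega$ and $q=4Kr/\nu$, so that $q<1$. On the closed ball of radius $2r$ in $C(Q;\R^3)$ consider the map
$$
 u\longmapsto h+\cL(\nu\nabla h-u\otimes u).
$$
By Lemma \ref{L}, $\|h+\nu\cL\nabla h\|_{L_\infty}\le r$ and $\|\cL(u\otimes u)\|_{L_\infty}\le4Kr^2/\nu=qr$. So the ball is mapped into itself. On the ball we have $|u\otimes u-u'\otimes u'|\le4r|u-u'|$, so the map is a contraction with constant $q$. Its fixed point $u$ takes values in $X$ and satisfies \eqref{bd3}. Since $P\,\div\nabla h=\Delta h$, applying $\partial_t-\nu\Delta$ to the fixed point equation gives
\begin{equation}\label{dist}
 u_t-\nu\Delta u=h_t-P\,\div(u\otimes u).
\end{equation}

To see that $u$ is regular, expand \eqref{dist} in the functions $e^{ik\cdot x+il\Omega t}$, $k\ne0$. The operator on the left multiplies the coefficients by $il\Omega+\nu|k|^2$, whose modulus is at least $\max\{|l|\Omega,\nu|k|^2\}$. Since $h_t$ and $u\otimes u$ lie in $L_2(Q)$, Parseval's identity gives $\nabla u\in L_2(Q)$. Then $\div(u\otimes u)=u\cdot\nabla u\in L_2(Q)$, and Parseval's identity gives $u_t,\nabla^2u\in L_2(Q)$. We take $v_{per}=u$.
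\end{proof}

\noindent{\bf Attraction of Leray-Hopf solutions}

\begin{theorem}\label{T4}
Under the assumptions of Theorem \ref{T3}, every Leray-Hopf solution $v$ of \eqref{eq}, with arbitrary initial datum in $X$, satisfies
$$
 \|v(t)-v_{per}(t)\|=O(e^{-\nu t/2})\qquad\mbox{as } t\to\infty .
$$
No Leray-Hopf solution other than $v_{per}$ is periodic in time.
\end{theorem}

\begin{proof}
By \eqref{bd3} and the condition on $\Omega$, we have $\|v_{per}\|_{L_\infty(Q)}\le\nu/(2K)\le\nu/2$. This is condition (ii) of Theorem \ref{T2}.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{L}]
Let $\Gamma_s$ be the kernel of $e^{s\Delta}$ on $\T^3$, and let $j\in\{1,3\}$. Since $\Gamma_s$ is the periodization of the Gaussian kernel of $\R^3$, scaling gives $\|\nabla^j\Gamma_s\|_{L_1(\T^3)}\le Cs^{-j/2}$. For $s\ge1$ its Fourier series gives
$$
 \|\nabla^j\Gamma_s\|_{L_1(\T^3)}\le C\sum_{k\ne0}|k|^je^{-s|k|^2}\le Ce^{-s}.
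$$
The symbol of $P$ at $k\ne0$ is $I-k\otimes k/|k|^2$, and $|k|^{-2}e^{-s|k|^2}=\int_s^\infty e^{-\sigma|k|^2}d\sigma$. Therefore
$$
 e^{s\Delta}P\,\div M=e^{s\Delta}\div M+\int_s^\infty e^{\sigma\Delta}\,\nabla\div\div M\,d\sigma .
$$
So $e^{s\Delta}P\,\div$ is convolution with a kernel $O_s$, and by Fubini's theorem
$$
 \int_0^\infty\|O_s\|_{L_1}\,ds\le C\int_0^\infty\big(\|\nabla\Gamma_s\|_{L_1}+s\,\|\nabla^3\Gamma_s\|_{L_1}\big)\,ds .
$$
The last integrand is $O(s^{-1/2})$ near zero and $O(se^{-s})$ at infinity. Hence the right-hand side is at most an absolute constant $K\ge1$. Define
$$
 (\cL M)(t)=\frac1\nu\int_0^\infty O_s*M\Big(t-\frac s\nu\Big)\,ds .
$$
This field is continuous, $T$-periodic and bounded by $K\nu^{-1}\|M\|_{L_\infty(Q)}$. Its coefficient at $e^{ik\cdot x+il\Omega t}$ vanishes for $k=0$. For $k\ne0$ it is the coefficient of $P\,\div M$ multiplied by
$$
 \frac1\nu\int_0^\infty e^{-s|k|^2-il\Omega s/\nu}\,ds=\frac1{il\Omega+\nu|k|^2}.
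$$
Thus $\cL M$ takes values in $X$ and solves the stated equation.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CV} V.~V. Chepyzhov, M.~I. Vishik, Non-autonomous 2D Navier-Stokes system with a simple global attractor and some averaging problems, ESAIM Control Optim. Calc. Var. 8 (2002), 467--487.

\bibitem{CMTZ} J. Cyranka, P.~B. Mucha, E.~S. Titi, P. Zgliczy\'nski, Stabilizing the long-time behavior of the Navier-Stokes equations and damped Euler systems by fast oscillating forces, arXiv:1601.04612 (2016).

\bibitem{CZ} J. Cyranka, P. Zgliczy\'nski, Stabilizing effect of large average initial velocity in forced dissipative PDEs invariant with respect to Galilean transformations, arXiv:1407.1712 (2014).

\bibitem{I} A.~A. Ilyin, Averaging principle for dissipative dynamical systems with rapidly oscillating right-hand sides, Sb. Math. 187 (1996), 635--677.

\bibitem{K} T. Kato, Nonstationary flows of viscous and ideal fluids in $\R^3$, J. Funct. Anal. 9 (1972), 296--305.

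\bibitem{KN} H. Kozono, M. Nakao, Periodic solutions of the Navier-Stokes equations in unbounded domains, T\^ohoku Math. J. 48 (1996), 33--50.

\bibitem{LR} P.~G. Lemari\'e-Rieusset, Recent Developments in the Navier-Stokes Problem, Chapman \& Hall/CRC, 2002.

\bibitem{JL} J.-L. Lions, Quelques m\'ethodes de r\'esolution des probl\`emes aux limites non lin\'eaires, Dunod, 1969.

\bibitem{PL} P.-L. Lions, Mathematical Topics in Fluid Mechanics, Vol. 1, Oxford University Press, 1996.

\bibitem{M} R. Montalto, The Navier-Stokes equation with time quasi-periodic external force: existence and stability of quasi-periodic solutions, arXiv:2005.13354 (2020).

\bibitem{P} G. Prouse, Soluzioni periodiche dell'equazione di Navier-Stokes, Atti Accad. Naz. Lincei Rend. Cl. Sci. Fis. Mat. Natur. 35 (1963), 443--447.

\bibitem{Sa} J.-C. Saut, Remarks on the damped stationary Euler equations, Differential Integral Equations 3 (1990), 801--812.

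\bibitem{Se} J. Serrin, The initial value problem for the Navier-Stokes equations, in: Nonlinear Problems, University of Wisconsin Press, 1963, 69--98.

\bibitem{Y} V.~I. Yudovich, Periodic motions of a viscous incompressible fluid, Soviet Math. Dokl. 1 (1960), 168--172.

\end{thebibliography}

\end{document}
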